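\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hred}{\bar H^\bullet_{(2)}}

\begin{document}

\title[Homotopy invariance of $L^2$ torsion]
{A short proof of the homotopy invariance of $L^2$ torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mathai and Rothenberg that the $L^2$
torsion of a residually finite or amenable covering, as a volume form on $L^2$
cohomology, is a homotopy invariant. We write down two matrices over the
integral group ring and read off, from their triangular form, that their
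determinants are the ratio of the two torsions and its reciprocal. Both
determinants are at least $1$.
\end{abstract}

\maketitle

\section*{Introduction}

$L^2$ torsion began as a number attached to an $L^2$ acyclic covering space,
defined analytically in \cite{Ma}, \cite{Lo} and combinatorially in \cite{CM},
\cite{LR}. Carey, Farber and Mathai \cite{CFM} extended it to all coverings of
determinant class, as an element of the determinant line of the reduced $L^2$
cohomology. Mathai and Rothenberg \cite{MR} proved that homotopy equivalences
of compact odd dimensional manifolds preserve this element if the covering
group $\Gamma$ is residually finite or amenable. The $L^2$ acyclic, residually
finite case is due to L\"uck \cite{Lu1}.

The shortest earlier proof that we know has two parts. The first is the
inequality $\Det(a)\ge1$ for matrices $a$ over $\Z\Gamma$, which goes back to
\cite{Lu1} and \cite{DM} and was extended by Schick \cite{Sc} and by Elek and
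Szab\'o \cite{ES}. Schick simplified the original argument by applying this
inequality to an invertible matrix and to its inverse, so that $\Det$ is trivial
on the Whitehead group. The second part identifies the change in $L^2$ torsion
with the determinant of the Whitehead torsion. Schick quotes this in the
$L^2$ acyclic case, and refers to \cite{MR} for determinant lines. Its proof in
\cite[Section 2]{MR} uses the multiplicativity of torsion on the exact sequence
of a mapping cone. Written out in full, it needs the sum formula for $L^2$
torsion, with its long weakly exact cohomology sequence, and then a comparison
of the torsion of the cone with the determinant given by a chain contraction;
see \cite[Theorem 3.35 and Lemma 3.41]{Lu2}.

In this paper we replace the whole of the second part by one computation. The
four maps which make up a cochain homotopy equivalence fit, together with the
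differentials, into a $2\times2$ matrix $T$. This matrix is triangular for the
Hodge decomposition, and its diagonal blocks are involutions. The ratio of the
torsions, including the contribution of cohomology, is then read off from the
diagonal (Proposition \ref{formula}). No Whitehead group, exact sequence or sum
formula is used. We also prove the first part in full, by the usual
approximation method, for both classes of groups at once (Proposition
\ref{integral}). This gives the determinant class condition as well.

For the combinatorial torsion, the proof quotes only the basic rules
(D1)--(D3) below for the Fuglede--Kadison determinant, and it applies to all
finite CW complexes. The statement for analytic torsion follows, as it does in
\cite{MR}, from the equality of the two torsions \cite{BFKM}.

\section{Preliminaries}

\subsection{Determinants and determinant lines}

Let $\Gamma$ be a countable group, acting on $\ell^2(\Gamma)$ on the left. By a
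\emph{Hilbert module} we mean a closed invariant subspace of some
$\ell^2(\Gamma)^r$, and by a \emph{morphism} a bounded equivariant operator.
A \emph{weak isomorphism} is an injective morphism with dense image. Let
$R_\gamma$ be the right translation $\delta_x\mapsto\delta_{x\gamma^{-1}}$.
A morphism $\ell^2(\Gamma)^r\to\ell^2(\Gamma)^s$ is \emph{integral} if it is a
matrix over $\Z\Gamma$, that is, a finite sum $\sum a_\gamma\otimes R_\gamma$
in which each $a_\gamma$ is an integer matrix.

The von Neumann trace of an endomorphism $b=(b_{pq})$ of $\ell^2(\Gamma)^r$ is
$\Tr_\Gamma b=\sum_p\langle b_{pp}\delta_1,\delta_1\rangle$. An endomorphism of
a submodule is first extended by zero on the orthogonal complement. For a
morphism $a$, let $\mu_a$ be the finite measure on $[0,\|a\|^2]$ such that
$\int p\,d\mu_a=\Tr_\Gamma p(a^*a)$ for continuous $p$. The
\emph{Fuglede--Kadison determinant} of $a$ is
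\[
\Det(a)=\exp\Big(\frac12\int_{(0,\infty)}\log x\;d\mu_a(x)\Big)\in[0,\infty).
\]
It obeys the following rules \cite[Theorem 3.14 and Lemma 3.15(4)]{Lu2}.
\begin{itemize}
\item[(D1)] $\Det(ab)=\Det(a)\Det(b)$ for composable weak isomorphisms $a,b$.
\item[(D2)] A block triangular morphism whose diagonal blocks are weak
isomorphisms is a weak isomorphism, and its determinant is the product of
theirs.
\item[(D3)] $\Det(a^*a)=\Det(aa^*)=\Det(a)^2$.
\end{itemize}

The \emph{determinant line} $\det U$ of a Hilbert module $U$
\cite[Section 2]{CFM} is spanned by the invariant scalar products which define
the topology of $U$, subject to the relations
$\langle b\,\cdot,\cdot\rangle=\Det(b)^{-1/2}\langle\cdot,\cdot\rangle$ for
positive invertible morphisms $b$. Write $[U]$ for the generator given by the
scalar product of $U$. An isomorphism $a:U\to V$ transports this scalar product
to $\langle(aa^*)^{-1}\cdot,\cdot\rangle_V$, so the induced map of lines is
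\begin{equation}\label{line}
a_*[U]=\Det(a)\,[V].
\end{equation}

\subsection{$L^2$ torsion of complexes and of covering spaces}

Let $C$ be a cochain complex of Hilbert modules $C^0,\dots,C^n$, with
differentials $d_j:C^j\to C^{j+1}$. Its Hodge decomposition is the orthogonal sum
\[
C^j=B^j_C\oplus H^j_C\oplus A^j_C,\qquad
B^j_C=\overline{\im d_{j-1}},\qquad B^j_C\oplus H^j_C=\ker d_j .
\]
We identify $H^j_C$ with the reduced cohomology. The map $d_j$ restricts to a
weak isomorphism $A^j_C\to B^{j+1}_C$ with the same determinant, which we
denote by $d^C_j$. The complex is of \emph{determinant class} if
$\Det(d^C_j)>0$ for all $j$. Its \emph{$L^2$ torsion} is then
\begin{equation}\label{torsion}
\phi_C=\prod_j\Det(d^C_j)^{(-1)^j}\cdot\bigotimes_j[H^j_C]^{(-1)^j}
\ \in\ \det H^\bullet_C=\bigotimes_j(\det H^j_C)^{(-1)^j},
\end{equation}
where the exponent $-1$ denotes the dual line or the dual generator.

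By (D3), the Laplacians $\Delta_j=d_j^*d_j+d_{j-1}d_{j-1}^*$ satisfy
$\Det(\Delta_j)=\Det(d_j)^2\Det(d_{j-1})^2$. Hence the scalar in
\eqref{torsion} equals $\prod_j\Det(\Delta_j)^{(-1)^{j+1}j/2}$. The opposite
exponents are used in \cite{MR}. They go with the opposite alternation of the
lines and give the dual element $\phi_C^{-1}$, for which homotopy invariance is
the same statement.

Let $\widehat X\to X$ be a normal $\Gamma$-covering of a finite CW complex.
Choosing an oriented lift of each cell identifies the $L^2$ cellular cochains
$C^j_{(2)}(\widehat X)$ with some $\ell^2(\Gamma)^{r_j}$, and the differentials
are then integral. If this complex is of determinant class, we say that
$\widehat X$ is, and we write $\phi_{\widehat X}\in\det\Hred(\widehat X)$ for
its torsion. For a compact smooth manifold $M$, we define $\phi_{\widehat M}$
by any smooth triangulation. The following result is needed only to read our
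conclusion as a statement about analytic torsion.

\begin{theorem}[{\cite{BFKM}, \cite[Section 6]{CFM}}]\label{analytic}
Let $M$ be a closed odd dimensional Riemannian manifold and $\widehat M$ a
normal covering of determinant class. Then the de Rham isomorphism carries the
$L^2$ analytic torsion of $\widehat M$ to $\phi_{\widehat M}$.
\end{theorem}

\section{Homotopy invariance}

We begin with a formula which holds for every $\Gamma$. A homotopy equivalence
between two complexes $C$ and $D$ of Hilbert modules consists of cochain maps
$u:C\to D$ and $v:D\to C$, and morphisms $h:C\to C$ and $k:D\to D$ of degree
$-1$, such that
\begin{equation}\label{homotopy}
vu+dh+hd=1_C,\qquad uv+dk+kd=1_D.
\end{equation}
The map $u$ induces isomorphisms $u_j:H^j_C\to H^j_D$, given by $u$ followed by
orthogonal projection, and hence an isomorphism
$u_*:\det H^\bullet_C\to\det H^\bullet_D$. On $E=C\oplus D$ define
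\[
T=\begin{pmatrix}d+h&v\\ u&-d-k\end{pmatrix}.
\]
This operator interchanges $E_+=C^{\rm even}\oplus D^{\rm odd}$ and
$E_-=C^{\rm odd}\oplus D^{\rm even}$. Let $T_\pm:E_\pm\to E_\mp$ be its
restrictions.

\begin{proposition}\label{formula}
If $C$ and $D$ are of determinant class, then
\[
u_*\phi_C=\Det(T_+)\,\phi_D\qquad\text{and}\qquad\Det(T_+)\Det(T_-)=1 .
\]
\end{proposition}

\begin{proof}
Put $A^j=A^j_C\oplus A^j_D$, define $B^j$ and $H^j$ likewise, and let
$W^j=A^j\oplus B^{j+1}$. Since $B^0=A^n=0$, there is an orthogonal decomposition
\begin{equation}\label{order}
E=H^0\oplus W^0\oplus H^1\oplus W^1\oplus\dots\oplus H^n .
\end{equation}

\emph{$T$ is block triangular.} The initial partial sums in \eqref{order} are
$E^{<j}\oplus B^j$ and $E^{<j}\oplus\ker d_j$. Each of them is invariant under
$T$. Indeed, $d$ maps it into $E^{<j}\oplus B^j$, the homotopies map it into
$E^{<j}$, and the cochain maps preserve degrees, cocycles and limits of
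coboundaries.

\emph{The diagonal blocks are involutions.} Their squares are the diagonal
blocks of $T^2$, and by \eqref{homotopy},
\[
T^2-1=\begin{pmatrix}h^2&hv-vk\\ uh-ku&k^2\end{pmatrix}.
\]
This operator lowers degree. So the only possible contribution to its diagonal
blocks in \eqref{order} is a map $B^{j+1}\to A^j$ coming from the two entries of
degree $-1$. But
\[
d(uh-ku)+(uh-ku)d=u(1-vu)-(1-uv)u=0,
\]
and similarly for $hv-vk$. These entries therefore send cocycles to cocycles,
which are orthogonal to $A^j$, and the contribution is zero.

\emph{The determinant.} Each summand in \eqref{order} is the sum of its
intersections with $E_+$ and $E_-$, and the diagonal block of $T$ interchanges
the two. The block thus consists of an isomorphism and its inverse. For $H^j$
and $W^j$ these isomorphisms are
\[
u_j:H^j_C\to H^j_D\qquad\text{and}\qquad
S_j:A^j_C\oplus B^{j+1}_D\to B^{j+1}_C\oplus A^j_D,
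\]
say. Their domains lie in $E_+$ for even $j$ and in $E_-$ for odd $j$. By (D2)
and (D1),
\begin{equation}\label{product}
\Det(T_\pm)=\prod_j\big(\Det(u_j)\Det(S_j)\big)^{\pm(-1)^j}.
\end{equation}
Both $S_j$ and $S_j^{-1}$ are compressions of $T$, and only the differentials
raise degree. Hence, for some morphisms $\alpha$ and $\beta$,
\[
S_j=\begin{pmatrix}d^C_j&*\\ \alpha&*\end{pmatrix},\qquad
S_j^{-1}=\begin{pmatrix}*&\beta\\ {*}&-d^D_j\end{pmatrix}.
\]
The second column of $S_jS_j^{-1}=1$ now gives, on $A^j_C\oplus A^j_D$,
\begin{equation}\label{jacobi}
S_j\begin{pmatrix}1&\beta\\ 0&-d^D_j\end{pmatrix}
=\begin{pmatrix}d^C_j&0\\ \alpha&1\end{pmatrix}.
\end{equation}
By (D1) and (D2), $\Det(S_j)=\Det(d^C_j)/\Det(d^D_j)$. On the other hand,
\eqref{line} and \eqref{torsion} say that
\[
u_*\phi_C=\prod_j\left(\Det(u_j)\,
\frac{\Det(d^C_j)}{\Det(d^D_j)}\right)^{(-1)^j}\phi_D .
\]
Both assertions now follow from \eqref{product}.
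\end{proof}

\begin{remark}
The ingredients of this computation are classical. The matrix $T$ is modelled
on the matrix ``differential plus contraction'' of the mapping cone, by which
Whitehead torsion is defined \cite{Co}. Equation \eqref{jacobi} is the usual
proof of Jacobi's identity for complementary minors; for operators the device
is known as matricial coupling \cite{BGK}. What we add is the observation that
the ordering \eqref{order} reduces the determinant of $T_\pm$ to this identity.
\end{remark}

The hypothesis on $\Gamma$ enters only in the next proposition. The result is
known \cite{Lu1}, \cite{DM}, \cite{Sc}. The proof is L\"uck's integrality
argument, with the F{\o}lner compressions of \cite{DM} and \cite{Sc}, phrased
through weak convergence of spectral measures as in \cite[Chapter 5]{Ka}.

\begin{proposition}\label{integral}
If $\Gamma$ is residually finite or amenable, then $\Det(a)\ge1$ for every
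integral morphism $a$.
\end{proposition}

\begin{proof}
If $\Gamma$ is residually finite, take a decreasing sequence of normal
subgroups $\Gamma_i$ of finite index with trivial intersection. Put
$F_i=\Gamma/\Gamma_i$, and let $R^{(i)}_\gamma$ be the corresponding right
translation on $\ell^2(F_i)$. If $\Gamma$ is amenable, take non-empty finite
sets $F_i\subset\Gamma$ with $|F_i\gamma\setminus F_i|=o(|F_i|)$ for each
$\gamma$, and let $R^{(i)}_\gamma$ be the compression of $R_\gamma$ to
$\ell^2(F_i)$. In both cases $R^{(i)}_\gamma$ is an integer matrix of norm at
most $1$, its adjoint is $R^{(i)}_{\gamma^{-1}}$, and
\begin{equation}\label{words}
\frac1{|F_i|}\tr\big(R^{(i)}_{\gamma_1}\cdots R^{(i)}_{\gamma_l}\big)
\longrightarrow\Tr_\Gamma\big(R_{\gamma_1}\cdots R_{\gamma_l}\big)
\qquad(\gamma_1,\dots,\gamma_l\in\Gamma).
\end{equation}
Indeed, in the first case the two sides agree for large $i$. In the second, for
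all but $o(|F_i|)$ points $x\in F_i$, the points
$x\gamma_l^{-1},\dots,x\gamma_l^{-1}\cdots\gamma_1^{-1}$ all lie in $F_i$. The
diagonal entry at such an $x$ equals the right-hand side, and the remaining
diagonal entries are $0$ or $1$.

Given $a=\sum a_\gamma\otimes R_\gamma$, put
$a_i=\sum a_\gamma\otimes R^{(i)}_\gamma$. These operators all have norm at
most $c=\sum\|a_\gamma\|$. By \eqref{words},
\[
\frac1{|F_i|}\tr p(a_i^*a_i)\longrightarrow\int p\,d\mu_a
\]
for every polynomial $p$, and hence for every continuous $p$ on $[0,c^2]$. We
apply this to the continuous functions
\[
p_m(x)=\max(\log x,\,-mx),\qquad p_m(0)=0\qquad(m=1,2,\dots).
\]
The product of the non-zero eigenvalues of $a_i^*a_i$ is a positive integer,
since up to sign it is the last non-zero coefficient of the characteristic
polynomial. Its logarithm is at most $\tr p_m(a_i^*a_i)$, so this trace is
non-negative. Therefore $\int p_m\,d\mu_a\ge0$. As $m\to\infty$, the functions
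$p_m$ decrease to $\log x$ for $x>0$ and remain $0$ at $x=0$. Monotone
convergence gives $\int_{(0,\infty)}\log x\,d\mu_a\ge0$.
\end{proof}

Together, the two propositions give the theorem of Mathai and Rothenberg.

\begin{theorem}\label{main}
Let $\Gamma$ be residually finite or amenable. Let $f:X\to Y$ be a homotopy
equivalence of finite CW complexes, $\widehat Y$ a normal $\Gamma$-covering of
$Y$, and $\widehat f:\widehat X\to\widehat Y$ the induced map from its
pull-back to $X$. Then both coverings are of determinant class, and the
isomorphism
\[
\det\Hred(\widehat Y)\longrightarrow\det\Hred(\widehat X)
\]
induced by $\widehat f$ carries $\phi_{\widehat Y}$ to $\phi_{\widehat X}$.

In particular, a homotopy equivalence $M\to N$ of compact odd dimensional
manifolds identifies $\phi_{\widehat N}$ with $\phi_{\widehat M}$. If the
manifolds are closed, it also identifies their $L^2$ analytic torsions.
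\end{theorem}

\begin{proof}
Put $C=C^\bullet_{(2)}(\widehat Y)$ and $D=C^\bullet_{(2)}(\widehat X)$. Their
differentials are integral, so they are of determinant class by Proposition
\ref{integral}. We may take $f$ to be cellular. Since $\widehat f$ is an
equivariant homotopy equivalence, it induces a homotopy equivalence of cellular
chain complexes over $\Z\Gamma$. Passing to cochains, we obtain
\eqref{homotopy} with $u=\widehat f^{\,*}$ and with $u,v,h,k$ all integral.

Thus $T_+$ and $T_-$ are integral. Their determinants are at least $1$ by
Proposition \ref{integral}, and have product $1$ by Proposition \ref{formula}.
So $\Det(T_+)=1$ and $u_*\phi_C=\phi_D$. For manifolds, apply this to smooth
triangulations; the last assertion then follows from Theorem \ref{analytic}.
\end{proof}

\section{Applications}

\subsection{Sofic groups}

The inequality of Elek and Szab\'o may be used in place of Proposition
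\ref{integral}.

\begin{proposition}\label{sofic}
Theorem \ref{main} holds for every countable sofic group $\Gamma$.
\end{proposition}

\begin{proof}
By \cite[Theorem 5]{ES}, a positive self-adjoint integral morphism over a sofic
group has determinant at least $1$. Applied to $a^*a$, this gives the
conclusion of Proposition \ref{integral}, and no other property of $\Gamma$ was
used.
\end{proof}

\begin{remark}
A counterexample to the inequality $\Det(a)\ge1$ over a finitely generated
group has been announced in \cite{OA}. Proposition \ref{formula} is unaffected,
but we make no claim about Theorem \ref{main} for arbitrary groups.
\end{remark}

\subsection{The $L^2$ torsion of a group}

We recover the invariant of groups defined in \cite[Section 3.1]{MR}, with no
condition on the dimension of the classifying space.

\begin{proposition}
Let $\Gamma$ be residually finite, amenable or, more generally, sofic, and let
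$X$ be a finite CW model of $B\Gamma$. Then the element
$\phi_{\widetilde X}\in\det\Hred(\Gamma)$ does not depend on $X$.
\end{proposition}

\begin{proof}
The universal coverings of two models are related by an equivariant homotopy
equivalence, unique up to equivariant homotopy, and this map defines the
identification of their $L^2$ cohomology. It preserves the torsion by Theorem
\ref{main} or Proposition \ref{sofic}.
\end{proof}

\begin{thebibliography}{BFKM}

\bibitem[BGK]{BGK} H. Bart, I. Gohberg and M. A. Kaashoek,
\emph{The coupling method for solving integral equations},
Oper. Theory Adv. Appl. \textbf{12}, Birkh\"auser, 1984, 39--73.

\bibitem[BFKM]{BFKM} D. Burghelea, L. Friedlander, T. Kappeler and P. McDonald,
\emph{Analytic and Reidemeister torsion for representations in finite type
Hilbert modules}, Geom. Funct. Anal. \textbf{6} (1996), 751--859.

\bibitem[CFM]{CFM} A. Carey, M. Farber and V. Mathai,
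\emph{Determinant lines, von Neumann algebras and $L^2$ torsion},
J. Reine Angew. Math. \textbf{484} (1997), 153--181; arXiv:dg-ga/9610002.

\bibitem[CM]{CM} A. Carey and V. Mathai, \emph{$L^2$-torsion invariants},
J. Funct. Anal. \textbf{110} (1992), 377--409.

\bibitem[Co]{Co} M. M. Cohen, \emph{A course in simple-homotopy theory},
Graduate Texts in Math. \textbf{10}, Springer, 1973.

\bibitem[DM]{DM} J. Dodziuk and V. Mathai,
\emph{Approximating $L^2$ invariants of amenable covering spaces: a
combinatorial approach}, J. Funct. Anal. \textbf{154} (1998), 359--378.

\bibitem[ES]{ES} G. Elek and E. Szab\'o,
\emph{Hyperlinearity, essentially free actions and $L^2$-invariants. The sofic
property}, Math. Ann. \textbf{332} (2005), 421--441; arXiv:math/0408400.

\bibitem[Ka]{Ka} H. Kammeyer, \emph{Introduction to $\ell^2$-invariants},
Lecture Notes in Math. \textbf{2247}, Springer, 2019.

\bibitem[Lo]{Lo} J. Lott,
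\emph{Heat kernels on covering spaces and topological invariants},
J. Differential Geom. \textbf{35} (1992), 471--510.

\bibitem[Lu1]{Lu1} W. L\"uck,
\emph{Approximating $L^2$-invariants by their finite-dimensional analogues},
Geom. Funct. Anal. \textbf{4} (1994), 455--481.

\bibitem[Lu2]{Lu2} W. L\"uck,
\emph{$L^2$-invariants: theory and applications to geometry and $K$-theory},
Ergeb. Math. Grenzgeb. (3) \textbf{44}, Springer, 2002.

\bibitem[LR]{LR} W. L\"uck and M. Rothenberg,
\emph{Reidemeister torsion and the $K$-theory of von Neumann algebras},
$K$-Theory \textbf{5} (1991), 213--264.

\bibitem[Ma]{Ma} V. Mathai, \emph{$L^2$-analytic torsion},
J. Funct. Anal. \textbf{107} (1992), 369--386.

\bibitem[MR]{MR} V. Mathai and M. Rothenberg,
\emph{On the homotopy invariance of $L^2$ torsion for covering spaces},
Proc. Amer. Math. Soc. \textbf{126} (1998), 887--897; arXiv:dg-ga/9706006.

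\bibitem[OA]{OA} OpenAI,
\emph{A counterexample to the group-ring determinant conjecture},
preprint, September 2026, github.com/openai/math.

\bibitem[Sc]{Sc} T. Schick,
\emph{$L^2$-determinant class and approximation of $L^2$-Betti numbers},
Trans. Amer. Math. Soc. \textbf{353} (2001), 3247--3265; arXiv:math/9807032.

\end{thebibliography}

\end{document}
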